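\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{\underline{Theorem}}
\newtheorem{proposition}{\underline{Proposition}}
\newtheorem{lemma}{\underline{Lemma}}
\newtheorem{corollary}{\underline{Corollary}}
\newtheorem{remark}{\underline{Remark}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pz}{\mathbb{P}_0}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Dc}{D_{\mathrm{cl}}}
\newcommand{\Do}{D_{\mathrm{op}}}
\newcommand{\cW}{\mathcal{W}}
\begin{document}
\title{The Rate--MSE Limit of Massive MIMO Integrated Sensing and Communication with Prior Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers a multiple-input multiple-output (MIMO) integrated sensing and communication (ISAC) system in which a base station sends a message to a user and estimates, from the echoes, the angle of a target with a known prior distribution. Existing designs minimize the posterior Cram\'er-Rao bound (PCRB). For large arrays, we characterize the \emph{minimum mean-squared error (MSE) itself}, over all codes, all estimators, and all transmit strategies that adapt to past echoes. First, when the user's channel has finitely many paths, we find the exact limit of the rate--MSE function for every prior density, reflection statistics, signal-to-noise ratio (SNR), and ratio of array sizes. The limit is the value of an effort allocation problem with a universal convex miss function, and in one regime it is given by reverse water-filling. Next, for an arbitrary user channel and a non-fluctuating target, we show that a convex covariance design with a scalar search determines the minimum SNR $P$ to within $O(\sqrt{P\log P})$. Finally, we show that non-adaptive transmission has a sharp threshold at SNR $\log N_r$, where $N_r$ is the number of receive antennas. Hence, at bounded SNR, the PCRB-optimal design drives the PCRB to zero while its true MSE tends to the prior variance.
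\end{abstract}
\begin{IEEEkeywords}
Integrated sensing and communication, massive MIMO, minimum mean-squared error, adaptive beamforming, optimal search.
\end{IEEEkeywords}

\section{Introduction}
Integrated sensing and communication (ISAC) uses one transmitted signal both to carry data and to locate objects. Its basic question is how accurately a target can be sensed while a given rate is delivered, and which signals attain that accuracy.

The existing answers fall into three groups. The first group treats the target parameter as deterministic and minimizes the Cram\'er-Rao bound \cite{Liu,Hua}. The second group assumes a known prior and minimizes the posterior Cram\'er-Rao bound (PCRB) \cite{Xiong,XZ,Yao,Attiah}. In particular, Xu and Zhang \cite{XZ} found the PCRB-optimal transmit covariance matrix under a multiple-input multiple-output (MIMO) rate constraint. The same bound is used to adapt beams to past echoes \cite{Huleihel,Ghaddar}. For example, \cite{Ghaddar} poses the adaptive minimum mean-squared error (MSE) problem, replaces it by the PCRB for tractability, and finds by simulation that extra exploration helps at low signal-to-noise ratio (SNR). The third group studies operational limits. Chang \emph{et al.} \cite{Chang} found the open-loop rate--exponent region for finitely many states and left the closed-loop region open. Seo \cite{Seo} found the open-loop trade-off between rate and true MSE for a fixed finite-alphabet channel whose Fisher information grows without bound, and showed that the PCRB is generally loose there. These results do not cover a finite echo energy spread over many resolvable angles, where the error is dominated by failing to find the target.

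Finding a target is also the subject of search theory and adaptive sensing. Koopman \cite{Koopman} derived the optimal allocation of search effort for a \emph{postulated} exponential miss law, and Posner \cite{Posner} studied search among discrete noisy cells. For sparse vectors, sequential testing removes the logarithm of the dimension from the required SNR \cite{MN1,MN2}, and lower bounds follow by comparison with the law in which no signal is present \cite{Castro}. Sharp thresholds for non-adaptive estimation of nearly orthogonal signals appear in \cite{Merhav,NZ}. We use all of these ideas. An antenna array, however, has no independent cells. The angle is continuous, a beam cannot be switched off at one angle without affecting its neighbors, and the two arrays have different resolutions. Moreover, the MSE rewards coarse localization, and the beams must carry data.

In this paper, we take the model of \cite{XZ} and characterize its true rate--MSE trade-off for large arrays. The main contributions are the following.
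\begin{itemize}
\item First, we reduce the Bayesian problem to a control problem in which no target is present, and show that this problem localizes in angle. This yields the exact rate--MSE limit for finite-path user channels at every SNR and every finite ratio of array sizes (Theorem~\ref{th1}).
\item Next, for every user channel and a non-fluctuating target, we identify an explicit convex objective that should replace the PCRB. It bounds the MSE of every scheme from below, and it is attained with an SNR gap that vanishes in decibels as the SNR grows (Theorem~\ref{th2}).
\item Finally, we find the sharp SNR thresholds for non-adaptive transmission and for a dominant receive array (Theorem~\ref{th3}). It follows that at bounded SNR the PCRB-optimal covariance matrix is asymptotically no better than guessing the prior mean.
\end{itemize}

Section~\ref{s2} gives the model. Section~\ref{s3} develops the target-free characterization. Section~\ref{s4} formulates three design problems, and Section~\ref{s5} shows that they give the rate--MSE limits. Section~\ref{s6} works out an example, and Section~\ref{s7} lists what remains open.

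\textit{Notations:} Logarithms are natural. Integrals without limits are over $\T=[-\frac12,\frac12]$. $|A|$ is the length of an interval, $\langle v\rangle$ is the distance from $v$ to the nearest integer, and $(x)^+=\max(x,0)$. $\mathcal{CN}$ denotes the circularly symmetric complex Gaussian law. $C$ denotes an absolute constant, and $C_K$ a constant depending only on $K$.

\section{System Model}\label{s2}
The base station (BS) has uniform linear arrays with $N=N_t$ transmit and $M=N_r$ receive antennas, spaced by at most half a wavelength. The steering vectors depend on the target angle $\theta$ through a spatial frequency $u\in\T$ proportional to $\sin\theta$. We let $u$ have an arbitrary fixed density $p$, and write $\theta=\theta(u)$ for a continuous function $\T\to[-\frac\pi2,\frac\pi2]$.

Let $\bm a_n(u)\in\mathbb C^n$ have entries $e^{j2\pi(i-(n+1)/2)u}$, $i=1,\dots,n$, and put $\bm a=\bm a_N$ and $\bm b=\bm a_M/\sqrt M$. Then
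\begin{equation}\label{steer}
\int\bm a_n\bm a_n^H\,du=\bm I_n,\qquad \rho_n(v)\triangleq\frac{\bm a_n^H(u+v)\bm a_n(u)}{n}=\frac{\sin\pi nv}{n\sin\pi v},\qquad|\rho_n(v)|\le\min\Big\{1,\frac1{2n\langle v\rangle}\Big\}.
\end{equation}
Over a block of $L$ symbols the BS sends $\bm x_l=\sqrt L\,\bm s_l$. The user and the BS receive
\begin{equation}\label{model}
\bm y_l^C=\bm H\bm x_l+\bm n_l^C,\qquad \bm y_l=\alpha\,\bm b(u)\bm a^H(u)\bm s_l+\bm n_l,
\end{equation}
where $\bm H$ is known and the noise vectors are independent $\mathcal{CN}(\bm0,\bm I)$. The reflection coefficient $\alpha$ is constant over the block and independent of $u$. It has a fixed law $\nu$ with $\E|\alpha|^2=1$ and $\nu(\{0\})=0$. The target is \emph{non-fluctuating} if $|\alpha|=1$; its phase may still be unknown. The sample covariance matrix $\hat{\bm W}=\sum_l\bm s_l\bm s_l^H$ must satisfy $\tr\hat{\bm W}\le P$ for every realization.

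This is the model of \cite{XZ}, with power measured so that $P$ is the echo SNR of an isotropic transmission, accumulated over the block and the receive array. The default setting of the numerical examples in \cite{XZ} has $P\approx3.8$.

Let $\omega$ consist of a uniform message and any private randomness of the BS. In a \emph{closed-loop} scheme, $\bm s_l$ is a function of $(\omega,\bm y_1,\dots,\bm y_{l-1})$. In an \emph{open-loop} scheme, it is a function of $\omega$ alone. The user decodes from $\bm y^C_1,\dots,\bm y^C_L$, and the BS forms $\hat\theta\in[-\frac\pi2,\frac\pi2]$ from $(\omega,\bm y_1,\dots,\bm y_L)$. A sequence of schemes \emph{has rate $R$} if it carries at least $e^{L(R-o(1))}$ messages with vanishing error probability as $L\to\infty$. The closed-loop \emph{rate--MSE function} is
\begin{equation}
\Dc(R,P)=\inf\ \limsup_{L\to\infty}\E(\hat\theta-\theta)^2,
\end{equation}
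where the infimum is over all closed-loop sequences of rate $R$. The open-loop function $\Do(R,P)$ is defined likewise. Define also
\begin{equation}
I(\bm W)=\log\det(\bm I+\bm H\bm W\bm H^H),\qquad \cW(R,P)=\{\bm W\succeq\bm0:\ I(\bm W)\ge R,\ \tr\bm W\le P\}.
\end{equation}
Let $P_c(R)$ be the least power for which $\cW(R,\cdot)$ is nonempty. We assume $P\ge P_c(R)$ throughout.

We study $\Dc$ and $\Do$ as the arrays grow, and $o(1)$ refers to this limit unless stated otherwise. The channel $\bm H$, the number of user antennas, and $R$ may vary with the arrays. For $c\in[0,\infty)$, a \emph{$c$-sequence} is a sequence of array sizes with $M\to\infty$ and $M/N\to c$.

\section{Sensing Performance Characterization via Target-Free Probing}\label{s3}
\subsection{The Miss Functional}
A \emph{routine} is a finite sequence of probes $\bm s_l$, each a randomized function of the earlier echoes, whose total energy is bounded by some constant. Every ISAC scheme is a routine. Its matched-filter output and beampattern are
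\begin{equation}
S(u)=\sum_l(\bm a^H(u)\bm s_l)^*\,\bm b^H(u)\bm y_l,\qquad\gamma(u)=\sum_l|\bm a^H(u)\bm s_l|^2 .
\end{equation}
By \eqref{steer}, its energy is $\int\gamma$. Let $\Pz$ and $\E_0$ refer to the \emph{target-free} law, under which $\bm y_l=\bm n_l$. Then $\E_0|S(u)|^2=\E_0\gamma(u)$. The likelihood ratio of $(u,\alpha)$ against $\Pz$ is $\Lambda_\alpha(u)=\exp(2\mathrm{Re}\{\alpha^*S(u)\}-|\alpha|^2\gamma(u))$. Hence
\begin{equation}\label{mse}
\E(\hat\theta-\theta)^2=\E_0\int q_{\hat\theta}(u)\int_{\mathbb C}\Lambda_\alpha(u)\,\nu(d\alpha)\,du,\qquad q_\vartheta(u)\triangleq p(u)(\theta(u)-\vartheta)^2 .
\end{equation}
For $K\ge1$, we truncate the likelihood ratio to
\begin{equation}
\mu_K(u)=\min\Big\{1,\Big(2-\frac{|S(u)|}{K}\Big)^+\Big\}\int_{|\alpha|\le K}\Lambda_\alpha(u)\,\nu(d\alpha).
\end{equation}
As a function of $(S(u),\sqrt{\gamma(u)})$, this is bounded by $C_K$ and $C_K$-Lipschitz. It increases with $K$, and a change of measure gives
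\begin{equation}\label{miss}
\Pr\big(|S(u)|\le K,\ |\alpha|\le K\,\big|\,u\big)\le\E_0\mu_K(u)\le1 .
\end{equation}
Thus $\E_0\mu_K(u)$ is a smoothed probability that a target at $u$ is missed.

\subsection{Lower Bound on the MSE}
In \eqref{mse}, the estimate depends on the same noise as the likelihood ratio. This is how a scheme could profit from coarse information without finding the target. The next result shows that this profit vanishes.

\begin{proposition}\label{pr1}
Fix $K$ and $P$, and let $M\to\infty$. For any $N$, $\bm H$, and $R'<R$, there are a constant $\vartheta\in[-\frac\pi2,\frac\pi2]$ and a routine with $\hat{\bm W}\in\cW(R',P)$ $\Pz$-almost surely such that
\begin{equation}
\Dc(R,P)\ge\int q_\vartheta\,\E_0\mu_K\,du-o(1).
\end{equation}
The $o(1)$ term depends only on $M$, $K$, $P$, and $p$.
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{aA}.\end{IEEEproof}

\subsection{The Universal Miss Function}
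Whatever a routine achieves on one interval can be reproduced by a larger array on any other interval, without paying for the energy radiated elsewhere.

\begin{proposition}\label{pr2}
Fix $K$ and intervals $A,J\subset\T$ of positive length. Suppose that, along some $c$-sequence, there are routines with bounded $\int\E_0\gamma$ and
\[
\limsup\frac1{|A|}\int_A\E_0\gamma\le w,\qquad\limsup\frac1{|A|}\int_A\E_0\mu_K\le f .
\]
Then, for each $\epsilon>0$ and along every $c$-sequence, there are routines that eventually satisfy:
\begin{enumerate}
\item[(a)] $\int\E_0\gamma\le|J|w+\epsilon$, and the $\Pz$-variance of $\int\gamma$ tends to zero;
\item[(b)] $\int_J\E_0\mu_K\le|J|f+\epsilon$ and $\int_{\T\setminus J}\E_0\gamma\le\epsilon$;
\item[(c)] $\gamma\le\Gamma$ for deterministic functions $\Gamma$ whose integrals stay bounded.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{aB}.\end{IEEEproof}

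This suggests a benchmark that involves neither the prior nor the user:
\begin{equation}
\varphi_K^{N,M}(w)=\inf\Big\{\int\E_0\mu_K\,du:\ \text{routines with }\int\E_0\gamma\,du\le w\Big\}.
\end{equation}

\begin{proposition}\label{pr3}
Let $c\in[0,\infty)$.
\begin{enumerate}
\item[(a)] $\varphi_K^{N,M}(w)$ converges along every $c$-sequence to the same limit $\varphi_{c,K}(w)$. Under the hypothesis of Proposition~\ref{pr2}, $f\ge\varphi_{c,K}(w)$.
\item[(b)] As $K\to\infty$, $\varphi_{c,K}$ increases, uniformly on compact sets, to a continuous, convex, non-increasing function $\varphi_c$ with $\varphi_c(0)=1$.
\item[(c)] $\varphi_c\ge\varphi_0=\lim_K\varphi_K^{1,1}$, so $\varphi_0$ is determined by a single-antenna problem.
\item[(d)] If $|\alpha|=1$, then $\varphi_0(w)\ge e^{-w}$, with equality if $\alpha$ is known.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{aC}.\end{IEEEproof}

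We call $\varphi_c$ the \emph{miss function}. It depends only on $c$ and $\nu$.

\section{Problem Formulation}\label{s4}
In each of the following problems, $\vartheta\in[-\frac\pi2,\frac\pi2]$ is the estimate to be reported when the target is not found. The first problem allocates a sensing budget $P_s$ over the angles:
\begin{equation}
\mbox{(P1)}\qquad\Phi_c(P_s)=\inf_{\vartheta,\ w(\cdot)\ge0}\ \int q_\vartheta(u)\,\varphi_c(w(u))\,du\qquad\mathrm{s.t.}\quad\int w(u)\,du\le P_s .
\end{equation}
The other two have the feasible set of \cite{XZ}, with new objectives. With $\gamma_{\bm W}(u)=\bm a^H(u)\bm W\bm a(u)$, they are
\begin{align}
\mbox{(P2)}\qquad\Psi(R,P)&=\min_\vartheta\ \min_{\bm W\in\cW(R,P)}\int q_\vartheta(u)\,e^{-\gamma_{\bm W}(u)}\,du,\\
\mbox{(P3)}\qquad\Psi_T(R,P)&=\inf_\vartheta\ \inf_{\bm W\in\cW(R,P)}\int q_\vartheta(u)\,\bm 1\{\gamma_{\bm W}(u)<T\}\,du .
\end{align}
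For fixed $\vartheta$, (P1) and (P2) are convex.

\section{Rate--MSE Limits for Large Arrays}\label{s5}
\subsection{The Exact Limit}
We call $\bm H$ a \emph{finite-path channel} if $\bm H=\sum_{i=1}^{m}\bm h_i\bm a^H(v_i)$, where $m$ and the distinct directions $v_i\in(-\frac12,\frac12)$ are fixed. The vectors $\bm h_i$ are arbitrary and may vary with the arrays.

\begin{theorem}\label{th1}
Fix $p$, $\nu$, $P$, and $c\in[0,\infty)$. Consider a $c$-sequence along which $P-P_c(R)\to P_s$. Suppose that either $\bm H$ is a finite-path channel, or $\bm H$ is arbitrary and $P_c(R)\to0$. Then
\begin{equation}
\Dc(R,P)\longrightarrow\Phi_c(P_s).
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{aE}.\end{IEEEproof}

For a finite-path channel, it is therefore asymptotically optimal to give the user the least power it needs and to search with the rest. The second case covers any channel, including the Rician channel of \cite{XZ}, when $R$ is fixed and the array gain $\|\bm H\|$ diverges.

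\begin{corollary}[Reverse Water-Filling]\label{co1}
In Theorem~\ref{th1}, let $\alpha$ be known, $c=0$, and $P_s>0$. Then
\begin{equation}
\Dc(R,P)\to\inf_\vartheta\int\min\{q_\vartheta(u),\zeta_\vartheta\}\,du,\qquad\text{where}\quad\int\Big(\log\frac{q_\vartheta(u)}{\zeta_\vartheta}\Big)^+du=P_s .
\end{equation}
\end{corollary}
\begin{IEEEproof}
By Proposition~\ref{pr3}(d), $\varphi_0(w)=e^{-w}$. The Lagrangian $q_\vartheta e^{-w}+\zeta w$ is minimized pointwise by $w=(\log(q_\vartheta/\zeta))^+$. Since $q_\vartheta$ is integrable, $\int w$ is continuous in $\zeta>0$, with limits $\infty$ and $0$ at the two ends. Hence the budget can be met with equality.
\end{IEEEproof}

The optimal effort is thus logarithmic in the prior density. It vanishes around $\vartheta$ if $p$ is bounded, since a miss there costs little.

\subsection{Arbitrary Communication Channels}
With rich scattering, the data signal also illuminates the possible target angles, and the two functions must be designed jointly.

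\begin{theorem}\label{th2}
Let $|\alpha|=1$, and fix $P\ge2$ and $c\ge1$. Let $M\to\infty$ with $M\le cN$. Then, uniformly in $\bm H$ and $R$,
\begin{equation}
\Dc(R,P)\ge\Psi(R,P)-o(1),\qquad \Dc(R,P+\Delta)\le\Psi(R,P)+o(1),
\end{equation}
where $\Delta=C\big(\sqrt{P\log(cP)}+\log(cP)\big)$ and $C$ is an absolute constant.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{aF}.\end{IEEEproof}

The gap $\Delta$ does not depend on the prior, the channel, or the rate, and $\Delta/P\to0$ as $P\to\infty$. The scheme sends an ordinary codeword, uses its echo to shortlist angles, and checks the shortlist with pencil beams of total energy at most one.

\begin{remark}[Solving (P2)]
By the first-order condition, $\bm W^\star$ is optimal for a given $\vartheta$ if and only if it maximizes $\tr(\bm A\bm W)$ over $\cW(R,P)$, where $\bm A=\int q_\vartheta e^{-\gamma_{\bm W^\star}}\bm a\bm a^Hdu$. This has the form of Problem (P4) in \cite{XZ}, which was solved there in semi-closed form. The weight on each angle, however, now includes both the cost and the probability of a miss.
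\end{remark}

\subsection{Sharp Thresholds and the Effect of Adaptation}
\begin{theorem}\label{th3}
Let $|\alpha|=1$, and consider either of the following cases:
\begin{enumerate}
\item[(i)] $D=\Do$ and $T=\log M\to\infty$;
\item[(ii)] $D=\Dc$, $N\to\infty$, and $T=\log(M/N)\to\infty$.
\end{enumerate}
If $P=O(T)$, then for every $\epsilon>0$, uniformly in $\bm H$ and $R$,
\begin{equation}
D(R,P)\ge\Psi_T(R,P+\epsilon T)-o(1),\qquad D(R,P+\epsilon T)\le\Psi_T(R,P)+o(1).
\end{equation}
In case (i), the second inequality also assumes $\log N\le(1+o(1))\log M$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{aG}.\end{IEEEproof}

\begin{corollary}\label{co2}
In either case, $P=o(T)$ implies $D(R,P)\to\Var(\theta)$.
\end{corollary}
\begin{IEEEproof}
If $\tr\bm W\le P+\epsilon T$, the set $\{\gamma_{\bm W}\ge T\}$ has measure at most $\epsilon+o(1)$. Letting $\epsilon\to0$ gives the lower bound. Reporting the prior mean gives the upper bound.
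\end{IEEEproof}

To compare with the PCRB, take $N=M\to\infty$, a fixed $P$, and $P_s>0$. Spending the spare power isotropically gives a PCRB of order at most $M^{-2}$ by \cite[Proposition 1]{XZ}, so the minimum PCRB vanishes. However, the PCRB-optimal covariance design is open-loop, and its minimum MSE tends to $\Var(\theta)$ by Corollary~\ref{co2}. In closed loop, Theorem~\ref{th2} reaches any prescribed positive MSE with a sensing budget that does not grow with the arrays.

\section{An Illustrative Example}\label{s6}
Let $u$ be uniform, $\theta(u)=u$, $\alpha=1$, and $R=0$, so that $\Var(\theta)=\frac1{12}$. The choice $\vartheta=0$ is optimal in (P1), because it makes $|u-\vartheta|$ stochastically smallest. With $\zeta_0=x^2/4$ and $x\in(0,1)$, Corollary~\ref{co1} gives, for $c=0$,
\begin{equation}\label{ex}
P=2\Big(\log\frac1x-1+x\Big),\qquad\frac{\Dc}{\Var(\theta)}\to3x^2-2x^3 .
\end{equation}
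The MSE is thus $50\%$, $2.8\%$, and $0.03\%$ of the prior variance at $P\approx0.39$, $2.81$, and $7.23$, respectively.

For large $P$, the limit of $\Dc$ is asymptotic to $\frac14e^{-2-P}$. No array of any size does better than this value, because Jensen's inequality in \eqref{mse} gives
\[
\E(\hat\theta-\theta)^2\ge\exp\Big(\E_0\int\log(u-\hat\theta)^2du-\E_0\int\gamma\,du\Big)\ge\tfrac14e^{-2-P}.
\]

\section{Conclusions}\label{s7}
This paper characterized the trade-off between rate and true MSE in large-array MIMO ISAC with prior information. The trade-off is governed by the probability of missing the target at each angle, which the PCRB does not capture.

Several questions remain. We have a closed form for $\varphi_c$ only when $c=0$ and $\alpha$ is known. For a rich-scattering channel that consumes a non-vanishing share of the power, the limit is determined only up to the gap in Theorem~\ref{th2}. The errors are additive $o(1)$ terms, so the results do not describe the vanishing error that remains once the target is found. Finally, the closed-loop schemes use a few strong probing symbols, and a peak power constraint is not treated.

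\appendices
\section{Proof of Proposition \ref{pr1}}\label{aA}
The appendices use two published results.

\emph{Talagrand's inequality} \cite{Talagrand}: every law $Q$ on $\mathbb C^n$ is the image of $\bm n\sim\mathcal{CN}(\bm0,\bm I)$ under a map $F$ with $\E\|F(\bm n)-\bm n\|^2\le D_{\rm KL}(Q\|\mathcal{CN}(\bm0,\bm I))$. One may build $F$ from successive conditional quantiles, so it depends measurably on $Q$.

\emph{Gebelein's inequality} \cite{Gebelein}, in its standard vector form: if $z,z'$ are jointly circular Gaussian with unit variances and correlation $\rho$, then $|\mathrm{Cov}(f(z),g(z'))|\le|\rho|\sqrt{\Var f(z)\Var g(z')}$ for all real square-integrable $f,g$.

We also need a coding lemma, which follows from standard arguments (cf.\ \cite{PPV}).

\begin{lemma}\label{le1}
Fix the arrays and $\bm H$, and let $L\to\infty$.
(a) For schemes of rate $R$ and any $R'<R$, $\Pz(\hat{\bm W}\in\cW(R',P))\to1$.
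(b) For each $\bm V\succeq\bm0$, there are open-loop codes of rate $I(\bm V)$ whose codewords all have $\hat{\bm W}=\bm V$ and leave any fixed number of symbols unused.
\end{lemma}
\begin{IEEEproof}
(a) Let $\epsilon=(R-R')/4$. By compactness, there is a finite set $\mathcal N$ such that every $\bm W\succeq\bm 0$ with $\tr\bm W\le P$ has some $\bm V\in\mathcal N$ with $\bm W\preceq\bm V$ and $I(\bm V)\le I(\bm W)+\epsilon$. Let $Q_{\bm V}$ be the i.i.d.\ $\mathcal{CN}(\bm0,\bm I+\bm H\bm V\bm H^H)$ law.

Condition on $u$, $\alpha$, the sensing noise, and the private randomness. Each message then determines a codeword. If this codeword has $I(\hat{\bm W})<R'$, the log-likelihood ratio of its output law against the corresponding $Q_{\bm V}$ has mean at most $LI(\bm V)\le L(R-3\epsilon)$ and variance $O(L)$. By Chebyshev's inequality, its decoding set $\mathcal D$ has probability at most $O(1/L)+e^{L(R-2\epsilon)}Q_{\bm V}(\mathcal D)$.

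The decoding sets are disjoint, and eventually there are at least $e^{L(R-\epsilon)}$ messages. Hence $B=\{I(\hat{\bm W})<R'\}$ has probability at most the error probability plus $O(1/L)+|\mathcal N|e^{-L\epsilon}$, so $\Pr(B)\to0$. The divergence of $\Pz$ from the true law of $(\omega,\bm y_1,\dots,\bm y_L)$ is at most $NP$. Data processing gives $\Pz(B)\log(1/\Pr(B))\le NP+\log2$, and so $\Pz(B)\to0$.

(b) Draw a Gaussian codebook with covariance $(1-\epsilon)\bm V$. Discard the vanishing fraction of codewords that violate $\hat{\bm W}\preceq\bm V$, and append $N$ symbols to each remaining codeword to make $\hat{\bm W}=\bm V$. Let $\epsilon\to0$ slowly.
\end{IEEEproof}

We now prove the proposition. Fix an integer $m\ge4$. By Lemma~\ref{le1}(a), some scheme has MSE at most $\Dc+1/m$ and $\Pz(\hat{\bm W}\in\cW(R',P))\ge1-1/m$. Round its estimate to $m$ equally spaced values $\vartheta_i$, which changes the MSE by $O(1/m)$. Let $B_i$ be the event that the rounded estimate is $\vartheta_i$ and $\hat{\bm W}\in\cW(R',P)$. By \eqref{mse},
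\[
\Dc+O(1/m)\ge\sum_i\Pz(B_i)\int q_{\vartheta_i}\,\E_0[\mu_K\,|\,B_i]\,du .
\]
The events with $\Pz(B_i)\ge m^{-2}$ have total probability at least $1-2/m$. So one of them, say $B$ with estimate $\vartheta$, satisfies
\begin{equation}\label{cond}
\int q_\vartheta\,\E_0[\mu_K\,|\,B]\,du\le\Dc+O(1/m).
\end{equation}

We construct a routine that imitates conditioning on $B$. Let $Q=\Pz(\cdot\,|\,B)$, so that $D_{\rm KL}(Q\|\Pz)\le2\log m$. The routine draws $\omega$ from its $Q$-marginal and keeps modified echoes $\tilde{\bm y}_l$. At step $l$, it sends the probe that the scheme assigns to $(\omega,\tilde{\bm y}_1,\dots,\tilde{\bm y}_{l-1})$. It then sets $\tilde{\bm y}_l=F_l(\bm y_l)$, where $F_l$ is Talagrand's map onto the conditional $Q$-law of the $l$-th echo given that history.

Under $\Pz$, the modified history has law $Q$. Hence $\hat{\bm W}\in\cW(R',P)$ almost surely, and the chain rule for divergence gives $\sum_l\E_0\|\tilde{\bm y}_l-\bm y_l\|^2\le2\log m$. Let $\tilde S$ be the matched-filter output computed from the modified echoes. The Cauchy--Schwarz inequality and $\int\bm b\bm b^Hdu=\bm I/M$ give
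\[
\int\E_0|S-\tilde S|\,du\le\Big(\int\E_0\gamma\,du\Big)^{1/2}\Big(\int\sum_l\E_0|\bm b^H(\tilde{\bm y}_l-\bm y_l)|^2du\Big)^{1/2}\le\sqrt{\frac{2P\log m}{M}} .
\]
The left side of \eqref{cond} is the value of $\int q_\vartheta\E_0\mu_K$ for the new routine with $\tilde S$ in place of $S$. Since $\mu_K$ is bounded and Lipschitz, and $q_\vartheta\le\pi^2p$ is integrable, replacing $\tilde S$ by $S$ changes this value by $o(1)$. Letting $m\to\infty$ slowly completes the proof.

\section{Proof of Proposition \ref{pr2}}\label{aB}
We shrink one of the given routines in angle and tile $J$ with copies of it. Let $P'$ bound the expected energies of the given routines, and fix a small $\eta\in(0,1)$. Choose a smooth $\chi:\mathbb R\to[0,1]$, supported in $A$, that equals one on a set of length at least $(1-\eta)|A|$. Its Fourier transform satisfies $|\hat\chi(\xi)|\le C_\chi/\xi^2$.

Fix one routine far along the given sequence, with array sizes $(n_t,n_r)$ and energy bound $E_{\max}$. Its quantities carry primes. For the arrays $(N,M)$, put $\beta=M/((1+3\eta)n_r)$, which tends to infinity. If $n_r/n_t$ is close enough to $c$, then eventually $N\ge(1+\eta)\beta n_t$, as well as $M\ge(1+\eta)\beta n_r$. Place $\lfloor\beta|J|/|A|\rfloor$ non-overlapping sectors of the form $v+A/\beta$ in $J$. For each sector, write $t=\beta(u-v)$, and call $\{u:\chi(t)=1\}$ its core.

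\emph{Rescaling matrices.} For a given sector and $(n,\bar N)=(n_t,N)$ or $(n_r,M)$, define
\[
\bm U=\sqrt\beta\int\chi(t)\,\bm a_{\bar N}(u)\bm a_n^H(t)\,du,\qquad\bm r(u)=\bm a_{\bar N}^H(u)\bm U-\sqrt\beta\,\chi(t)\bm a_n^H(t).
\]
Denote the two versions by $(\bm U_t,\bm r_t)$ and $(\bm U_r,\bm r_r)$. The exponentials with frequencies $F\in\mathbb Z+(\bar N+1)/2$ form an orthonormal basis of $L^2(\T)$. The function $\bm a_{\bar N}^H(u)\bm U\bm x$ is the projection of $\sqrt\beta\chi(t)\bm a_n^H(t)\bm x$ onto those with $|F|<\bar N/2$. Therefore
\begin{equation}\label{contr}
\|\bm U\bm x\|^2\le\int_A|\bm a_n^H(t)\bm x|^2dt\le\|\bm x\|^2 .
\end{equation}
Let $\xi$ range over the $n$ frequencies of $\bm a_n$. For $|F|>\bar N/2$, we have $|F/\beta-\xi|\ge\eta n/2+(|F|-\bar N/2)/\beta$. Parseval's identity gives
\begin{equation}\label{leak}
\int\|\bm r\|^2du=\sum_\xi\sum_{|F|>\bar N/2}\frac{|\hat\chi(F/\beta-\xi)|^2}{\beta}\le2nC_\chi^2\int_{\eta n/2}^\infty\frac{dx}{x^4}\le\epsilon_n\triangleq\frac{6C_\chi^2}{\eta^3n^2}.
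\end{equation}

\emph{The new routine.} Run the fixed routine once for each sector. When it requests $\bm s'$, send $\bm s=\bm U_t\bm s'/\sqrt\beta$, and return to it
\[
\bm y'=\bm U_r^H\bm y+(\bm I-\bm U_r^H\bm U_r)^{1/2}\tilde{\bm n},
\]
where $\tilde{\bm n}\sim\mathcal{CN}(\bm 0,\bm I)$ is fresh artificial noise. Under $\Pz$, $\bm y'$ is white, so the runs are independent copies of the fixed routine under its target-free law.

By \eqref{contr}, each run uses energy at most $\beta^{-1}\int_A\gamma'\le E_{\max}/\beta$. This proves (a). Part (c) holds with $\Gamma(u)=(E_{\max}/\beta)\sum_{\rm sectors}\|\bm a^H(u)\bm U_t\|^2$, whose integral is at most $E_{\max}n_t/|A|$.

\emph{Proof of (b).} Each probe satisfies $\bm a^H(u)\bm s_l=\chi(t)\bm a_{n_t}^H(t)\bm s_l'+\bm r_t(u)\bm s_l'/\sqrt\beta$. Let $\lambda(u)$ be the sum, over all probes in all sectors, of the squared modulus of the last term. By \eqref{leak}, $\int\E_0\lambda\le\epsilon_{n_t}P'/|A|$. Outside $J$ we have $\gamma=\lambda$.

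For $u$ in a core, compare with the run of that sector. The triangle inequality and the orthogonality of martingale differences give
\[
\big|\sqrt{\gamma(u)}-\sqrt{\gamma'(t)}\big|\le\sqrt{\lambda(u)},\qquad\E_0|S(u)-S'(t)|\le\sqrt{\E_0\lambda(u)}+\sqrt{d(u)\,\E_0\gamma'(t)},
\]
where
\[
d(u)=\E_0|\bm b^H(u)\bm y-\bm b'^H(t)\bm y'|^2=2-2\mathrm{Re}\{\bm b^H(u)\bm U_r\bm b'(t)\}\le3\eta+\frac{2\|\bm r_r(u)\|}{\sqrt M}.
\]
The last step uses $\sqrt{\beta n_r/M}=(1+3\eta)^{-1/2}$.

Over the union of the cores, $d$ has integral at most $3\eta+2\sqrt{\epsilon_{n_r}/|A|}$, and $\E_0\gamma'$ has integral at most $P'/|A|$. The rest of $J$ has measure at most $\eta+1/\beta$, and $\E_0\mu_K\le1$ there. By the Lipschitz property and the Cauchy--Schwarz inequality,
\[
\int_J\E_0\mu_K\le\frac{|J|}{|A|}\int_A\E_0\mu_K'+\eta+\frac1\beta+C_K\sqrt{\frac{P'}{|A|}}\Big(2\sqrt{\epsilon_{n_t}}+\big(3\eta+2\sqrt{\epsilon_{n_r}/|A|}\big)^{1/2}\Big).
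\]
Choosing first $\eta$ small and then $(n_t,n_r)$ large proves (b).

\section{Proof of Proposition \ref{pr3}}\label{aC}
(a) The function $\varphi_K^{N,M}$ takes values in $[0,1]$ and is non-increasing. Randomizing between routines shows that it is convex. Under $\Pz$, scaling all probes by a constant scales $(S,\sqrt\gamma)$ by that constant. Hence
\[
|\varphi_K^{N,M}(w)-\varphi_K^{N,M}(w')|\le2C_K|\sqrt w-\sqrt{w'}| .
\]
Together with Proposition~\ref{pr2} for $A=J=\T$, this shows that the upper limit along any $c$-sequence is at most the lower limit along any other. So the limit exists and is continuous. Taking $J=\T$ with a general $A$ gives $f\ge\varphi_{c,K}(w)$.

(b) The increasing limit $\varphi_c$ is convex, non-increasing, and lower semicontinuous, hence continuous on $[0,\infty)$. Dini's theorem gives uniform convergence on compact sets. Also $\varphi_{c,K}(0)=\nu(|\alpha|\le K)\to1$.

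(c) Fix $u$. Under $\Pz$, the scalars $\bm a^H(u)\bm s_l$ and $\bm b^H(u)\bm y_l$ form a single-antenna routine, with the other noise components acting as private randomness. Hence
\begin{equation}\label{scalar}
\E_0\mu_K(u)\ge\varphi_K^{1,1}(\E_0\gamma(u)),
\end{equation}
and Jensen's inequality gives $\varphi_{c,K}\ge\varphi_K^{1,1}$.

For the reverse inequality at $c=0$, repeat Appendix~\ref{aB} with $A=J=\T$, $n_t=n_r=1$, $\beta=\sqrt{MN}$, and $\bm U_r=\bm b(v)$. The transmit sum in \eqref{leak} is now $O((\beta/N)^3)\to0$, and $d(u)=2-2\rho_M(u-v)\le(\pi M/\beta)^2\to0$. The rest of the argument is unchanged.

(d) Take a single-antenna routine with $\E_0\gamma\le w\le K$, where $K\ge2$. The event $B=\{|S|\le K\}$ has $\Pz(B)\ge1-1/K$. For each $\alpha$ with $|\alpha|=1$, the divergence of $\Pz$ from the law given $\alpha$ is at most $w$. With $h_b$ the binary entropy, data processing gives
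\[
\Pr(B\,|\,\alpha)\ge\exp\Big(-\frac{w+h_b(1/K)}{1-1/K}\Big).
\]
For $w>K$ we have $e^{-w}<e^{-K}$. By \eqref{miss}, it follows that
\begin{equation}\label{explb}
\varphi_K^{1,1}(w)\ge e^{-w}-\delta_K\quad\text{for all }w\ge0,\qquad\text{with }\delta_K\to0\text{ as }K\to\infty .
\end{equation}

If $\alpha$ is known, use a one-sided sequential probability ratio test, as in \cite{MN1}. Fix $x\in(0,w)$. Send probes of energy $2^{-i}$, and stop when $\log\Lambda_\alpha\le-x$. Under $\Pz$, $\log\Lambda_\alpha$ is a sampled Brownian motion with drift $-1$ per unit energy. The energy used is integrable, and as $i\to\infty$ it decreases to the first-passage time, whose mean is $x$. So its mean is below $w$ for large $i$. Truncating after many steps gives a routine with $\E_0\mu_K\le e^{-x}+C_K\Pz(\text{truncation})$. Hence $\varphi_K^{1,1}(w)\le e^{-w}$.

\section{Confirmation and Screening}\label{aD}
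Divide $\T$ into $G$ equal cells with centers $u_k$, and put $N_*=\max(N,M)$. We use repeatedly that $\Pr(|n|\ge x)=e^{-x^2}$ for $n\sim\mathcal{CN}(0,1)$. The first lemma is an off-grid version of sequential thresholding \cite{MN1}.

\begin{lemma}\label{le2}
Let $G\ge2N_*$ and $a_0\le|\alpha|\le1/a_0$. Let $\mathcal F$ be a set of flagged cells with levels $g_k\in[8,\bar g]$, and put $\sigma=(\bar g+\log G)/N$. There is a routine that confirms a subset of $\mathcal F$ and has the following properties, given $(u,\alpha,\mathcal F)$.
\begin{enumerate}
\item[(a)] If the cell $k$ containing $u$ is flagged, it is confirmed except with probability $2e^{-g_k}$.
\item[(b)] Except with probability $1/G$, all confirmed cells satisfy $\langle u-u_k\rangle<4/(a_0^2N_*)$.
\item[(c)] For each $x>0$, except with probability $C_{a_0}\sigma/x$, the energy used is at most
\[
\frac{44}{a_0^2N}\sum_{k\in\mathcal F}g_k+x+C_{a_0}\frac{\sigma G}{N_*}.
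\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Test each flagged cell in rounds $i=0,1,\dots$. In round $i$, send $4\sqrt{2^ig_k}\,\bm a(u_k)/(a_0N)$, which has energy $16\cdot2^ig_k/(a_0^2N)$. Drop the cell if $|\bm b^H(u_k)\bm y|<\sqrt{2^ig_k}$. Confirm it once it survives a round with $2^ig_k\ge8\log G$. Each cell then uses energy at most $C_{a_0}\sigma$.

The statistic has mean $(4\alpha/a_0)\sqrt{2^ig_k}\,\rho_N(u-u_k)\rho_M(u-u_k)$. In the cell containing $u$, both $\rho$ factors are at least $\cos\frac\pi4$. So round $i$ fails with probability at most $e^{-2^ig_k}$, which proves (a).

Call a cell far if $\langle u-u_k\rangle\ge4/(a_0^2N_*)$. By \eqref{steer}, its mean has modulus at most half the threshold, so it survives round $i$ with probability at most $e^{-2^ig_k/4}$. It is confirmed with probability at most $G^{-2}$, which proves (b).

The expected energy of a far cell is at most $16g_k(1+\sum_{i\ge1}2^ie^{-2^i})/(a_0^2N)\le22g_k/(a_0^2N)$. Let $m_0$ be the sum of these bounds. The tests are independent, so the total energy of the far cells has variance at most $C_{a_0}\sigma m_0$. It therefore exceeds $2m_0+x$ with probability at most $C_{a_0}\sigma/x$. At most $8G/(a_0^2N_*)+1$ cells are not far, which proves (c).
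\end{IEEEproof}

All closed-loop schemes below end with this routine. The number of probes does not depend on $L$, so by Lemma~\ref{le1}(b) they do not affect the rate. The BS aborts if the next probe would violate the power constraint. It reports $\theta(u_k)$ for a confirmed cell if there is one, and $\vartheta$ otherwise. We analyze the run without aborting and count an abort as an error. Since $\theta(\cdot)$ is continuous and $u$ has a density, Lemma~\ref{le2}(b) gives
\begin{equation}\label{ach}
\E(\hat\theta-\theta)^2\le\int q_\vartheta(u)\Pr(\text{cell of $u$ not confirmed}\,|\,u)\,du+\pi^2\Pr(\text{abort})+\pi^2\Pr(|\alpha|\notin[a_0,1/a_0])+o(1).
\end{equation}

The second lemma extracts a shortlist from the echo of a data codeword.

\begin{lemma}\label{le3}
Let $|\alpha|=1$, $\delta\in(0,\frac14]$, and $G\ge2\pi N_*/\delta$. Send a codeword with $\hat{\bm W}=\bm V$, where $\gamma_{\bm V}\ge8$ on $\T$. Let $h_k$ be the maximum of $\sqrt{\gamma_{\bm V}}$ on cell $k$. There are a set of \emph{rough} cells, determined by $\bm V$, and statistics $z_k$ with unit-variance jointly circular Gaussian noise such that, given $(u,\alpha)$ and the codeword:
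\begin{enumerate}
\item[(a)] $\sum_kh_k^2\le3G\tr\bm V$ and $\sum_{k\ \rm rough}h_k^2\le4\pi^2N^2\tr\bm V/(\delta^2G)$;
\item[(b)] if $u$ lies in a cell $k$ that is not rough, then $|\E z_k|\ge(1-2\delta)\sqrt{\gamma_{\bm V}(u)}$;
\item[(c)] $|\E z_k|\le1$ unless cell $k$ is \emph{near}, meaning $\langle u-u_k\rangle<\sqrt{\gamma_{\bm V}(u)}/(2M)$;
\item[(d)] the correlation of $z_k$ and $z_{k'}$ has modulus at most $|\rho_M(u_k-u_{k'})|$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Put $\bm\Sigma(u)=\bm b(u)\bm a^H(u)[\bm s_1,\dots,\bm s_L]$, so that $\|\bm\Sigma(u)\|_F^2=\gamma_{\bm V}(u)$. Let $z_k$ be the inner product of $\bm\Sigma(u_k)/\|\bm\Sigma(u_k)\|_F$ with the matrix of echoes. Parts (c) and (d) follow from \eqref{steer} and the Cauchy--Schwarz inequality.

Let $\Delta_k$ be the integral of $(\dot{\bm a}^H\bm V\dot{\bm a})^{1/2}$ over cell $k$, where the dot denotes $d/du$. Since $\int\dot{\bm a}\dot{\bm a}^H\preceq\pi^2N^2\bm I$, we have $\sum_k\Delta_k^2\le\pi^2N^2\tr\bm V/G$. Also $h_k^2\le2G\int_{\text{cell }k}\gamma_{\bm V}+2\Delta_k^2$. Calling cell $k$ rough if $\Delta_k>\delta h_k/2$ gives (a).

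Since $\|\dot{\bm b}\|\le\pi M$, on any other cell $\bm\Sigma$ varies by at most $\pi Mh_k/G+\Delta_k\le\delta h_k$. So $|\E z_k|\ge\|\bm\Sigma(u_k)\|_F-\delta h_k\ge(1-2\delta)h_k$, which proves (b).
\end{IEEEproof}

\section{Proof of Theorem \ref{th1}}\label{aE}
\emph{Converse.} Fix $K$, and pass to a subsequence along which $\Dc$ tends to its lower limit. Apply Proposition~\ref{pr1} with $R'$ so close to $R$ that $P_c(R')\ge P_c(R)-o(1)$, which is possible by compactness. We may assume that the resulting constants converge to some $\vartheta$.

Split $\T$ into $B$ equal intervals. In the finite-path case, let $O$ be the union of those whose closure contains a direction $v_i$. In the other case, let $O=\emptyset$. We claim that
\begin{equation}\label{split}
\int_{\T\setminus O}\gamma_{\bm W}\,du\le P_s+o(1)\qquad\text{uniformly over }\bm W\in\cW(R',P).
\end{equation}
This is immediate if $P_c(R)\to0$. In the finite-path case, let $\bm\Pi$ project onto the span of the $\bm a(v_i)$. Since $I(\bm\Pi\bm W\bm\Pi)=I(\bm W)$, we have $\tr(\bm\Pi\bm W)\ge P_c(R')$. By \eqref{steer}, the vectors $\bm a(v_i)/\sqrt N$ are asymptotically orthonormal, and each radiates energy $o(1)$ outside $O$. Now write $\bm W^{1/2}=\bm\Pi\bm W^{1/2}+(\bm I-\bm\Pi)\bm W^{1/2}$. The triangle inequality bounds the square root of the left side of \eqref{split} by $o(1)+\sqrt{P-P_c(R')}$, which proves the claim.

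Along a further subsequence, the averages of $\E_0\gamma$ and $\E_0\mu_K$ on each interval outside $O$ converge, say to $w_i$ and $f_i$. Proposition~\ref{pr3}(a) gives $f_i\ge\varphi_{c,K}(w_i)$. Let $w(u)$ equal $w_i$ on the $i$-th interval and zero on $O$. Then $\int w\le P_s$ by \eqref{split}.

Let $\bar q$ be the step function of interval averages of $q_\vartheta$. Since $0\le\E_0\mu_K\le1$,
\[
\liminf\Dc\ge\int q_\vartheta\,\varphi_{c,K}(w)\,du-\int_Oq_\vartheta\,du-\int|q_\vartheta-\bar q|\,du .
\]
The last two terms vanish as $B\to\infty$. For any $x>0$, the set $\{w>x\}$ has measure at most $P/x$. So Proposition~\ref{pr3}(b) shows that $\int q_\vartheta(\varphi_c(w)-\varphi_{c,K}(w))\to0$ as $K\to\infty$, uniformly over feasible $(\vartheta,w)$. Hence $\liminf\Dc\ge\Phi_c(P_s)$.

\emph{Achievability.} Send the message with power $P_c(R)$ by Lemma~\ref{le1}(b), and ignore its echo. If $P_s=0$, report the prior mean. Otherwise fix $\epsilon>0$ and make the following choices in order.
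\begin{enumerate}
\item By continuity of $\varphi_c$, choose $\vartheta$, $\epsilon_1>0$, and a function $w$ that is constant on intervals $J_1,\dots,J_B$ partitioning $\T$, with $\int w\le P_s-4\epsilon_1$ and $\int q_\vartheta\varphi_c(w)\le\Phi_c(P_s)+\epsilon$. Refine the partition so that $\int|q_\vartheta-\bar q|\le\epsilon$.
\item Choose $a_0$ with $\Pr(|\alpha|\notin[a_0,1/a_0])\le\epsilon$, and $\bar g\ge8$ with $2e^{-\bar g}\le\epsilon$. Put $G=2N_*$, which is $O(N)$.
\item Choose $K\ge\max(1/a_0,2P/\epsilon)$ so large that $44\cdot22\,\bar gG/(a_0^2KN)\le\epsilon_1$ eventually.
\end{enumerate}

Scan each $J_i$ with the routine of Proposition~\ref{pr2}, taking $A=\T$ and $f=\varphi_{c,K}(w_i)\le\varphi_c(w_i)$. Let $S$ and $\gamma$ refer to the concatenated scans. On $J_i$, the other scans change $S$ and $\sqrt\gamma$ by a mean square of at most the expected energy that they leak there. With a small enough tolerance in Proposition~\ref{pr2}, the Lipschitz property of $\mu_K$ therefore gives
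\begin{equation}\label{scan}
\int q_\vartheta\,\E_0\mu_K\,du\le\Phi_c(P_s)+3\epsilon,\qquad\Pz\Big(\int\gamma>P_s-3\epsilon_1\Big)\to0,
\end{equation}
and $\gamma\le\Gamma$ with $\int\Gamma$ bounded.

We next pass to the true law. Since $\E_0\Lambda_\alpha(u)^2\le e^{2|\alpha|^2\Gamma(u)}$, every event $E$ satisfies $\Pr(E|u,\alpha)\le e^{|\alpha|^2\Gamma(u)}\sqrt{\Pz(E)}$. The variable $\Gamma(u)$ is bounded in probability. So the scans use energy at most $P_s-3\epsilon_1$ with true probability tending to one, and $\E\int\gamma\le P$ eventually.

Flag each cell on which $|S|$ exceeds $K$ somewhere. Under the true law, $S=S_0+S_1$. The noise part satisfies $\E\int|S_0|^2=\E\int\gamma\le P$, and the signal part satisfies
\[
|S_1(u')|^2\le|\alpha|^2\,\Gamma(u)\Gamma(u')\rho_M^2(u-u').
\]
Because $\iint\Gamma(u')\rho_M^2(u-u')\,du'du=\int\Gamma/M$, we have $\int|S_1|^2\to0$ in probability. Hence $\int|S|^2\le K$ except with probability $2P/K+o(1)\le\epsilon+o(1)$.

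The frequencies of $S$ differ by integers and have modulus at most $G/2$. So $\int|\dot S|^2\le\pi^2G^2\int|S|^2$, and
\[
\sum_k\max_{\text{cell }k}|S|^2\le2G\int|S|^2+\frac2G\int|\dot S|^2\le22G\int|S|^2 .
\]
Thus, except with probability $\epsilon+o(1)$, at most $22G/K$ cells are flagged. Lemma~\ref{le2} with $g_k=\bar g$ and $x=\epsilon_1$ then uses energy at most $2\epsilon_1+o(1)$, except with probability $o(1)$. So $\Pr(\text{abort})\le\epsilon+o(1)$.

By \eqref{miss} and Lemma~\ref{le2}(a), the cell of $u$ is not confirmed with conditional probability at most $\E_0\mu_K(u)+2\epsilon$. Now \eqref{ach} and \eqref{scan} give $\limsup\Dc\le\Phi_c(P_s)+C\epsilon$. Let $\epsilon\to0$.

\section{Proof of Theorem \ref{th2}}\label{aF}
\emph{Converse.} Take the routine of Proposition~\ref{pr1}. By convexity, $\bm W=\E_0\hat{\bm W}$ lies in $\cW(R',P)$, and $\E_0\gamma=\gamma_{\bm W}$. By \eqref{scalar} and \eqref{explb}, $\Dc(R,P)\ge\Psi(R',P)-\pi^2\delta_K-o(1)$. For each array, compactness gives $\Psi(R',P)\to\Psi(R,P)$ as $R'\uparrow R$. Let $K\to\infty$ slowly.

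\emph{Achievability.} Let $(\vartheta,\bm W)$ solve (P2). With absolute constants $C_0,C_1$ to be chosen, set $\kappa^2=C_0\log(cP)\ge4$ and $\delta=\min\{\frac14,\kappa/\sqrt P\}$, and define
\[
\bm V=\frac{1}{(1-2\delta)^2}\Big[(1+\delta)\bm W+\big(1+\delta+(1+\delta^{-1})\kappa^2\big)\frac{\bm I}{N}\Big],\qquad G=N\Big\lceil\frac{C_1c\tr\bm V}{\delta^2}\Big\rceil .
\]
Then $I(\bm V)\ge R$ and $\gamma_{\bm V}\ge\gamma_{\bm W}+8$. Moreover,
\[
\tr\bm V\le P+C(\kappa\sqrt P+\kappa^2),\qquad(1-2\delta)\sqrt{\gamma_{\bm V}}\ge\sqrt{\gamma_{\bm W}+1}+\kappa .
\]
Send the message with sample covariance $\bm V$. Flag cell $k$ if it is rough or if $|z_k|\ge\kappa$. Apply Lemma~\ref{le2} with $a_0=1$ and $g_k=\min(h_k^2,\bar g)$, for a fixed $\bar g\ge8$. By Lemmas~\ref{le3}(b) and~\ref{le2}(a), the cell of $u$ is not confirmed with probability at most
\[
e^{-\gamma_{\bm W}(u)-1}+2e^{-\gamma_{\bm W}(u)-8}+2e^{-\bar g}\le e^{-\gamma_{\bm W}(u)}+2e^{-\bar g}.
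\]

It remains to bound $X=N^{-1}\sum_{k\in\mathcal F}g_k$. Note that $G/N$ is bounded, and that $\gamma_{\bm V}(u)$ is bounded in probability because $\int\gamma_{\bm V}=\tr\bm V$.
\begin{itemize}
\item The rough cells contribute at most $4\pi^2/C_1$, by Lemma~\ref{le3}(a).
\item The near cells contribute at most $\bar g(G\sqrt{\gamma_{\bm V}(u)}/M+1)/N$, which tends to zero in probability.
\item Every other cell is flagged with probability at most $e^{-(\kappa-1)^2}\le(cP)^{-C_0/4}$. Given $(u,\alpha)$ and the codeword, their contribution has mean at most
\[
3\frac GN\tr\bm V\,(cP)^{-C_0/4}\le CC_1C_0^2\,(cP)^{3-C_0/4}.
\]
By Gebelein's inequality and Lemma~\ref{le3}(d), its variance is at most $(\bar g/N)^2\sum_{k,k'}|\rho_M(u_k-u_{k'})|$, which is $o(1)$ by \eqref{steer}.
\end{itemize}
Since $cP\ge2$, choosing first $C_1$ and then $C_0$ large gives $X\le1/100$ with probability tending to one. By Lemma~\ref{le2}(c), confirmation then uses energy at most one, with probability tending to one.

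The power $\tr\bm V+1\le P+\Delta$ therefore suffices, and \eqref{ach} bounds the MSE by $\Psi(R,P)+2\pi^2e^{-\bar g}+o(1)$. The error terms do not depend on $\bm H$ or $R$. Let $\bar g\to\infty$ slowly.

\section{Proof of Theorem \ref{th3}}\label{aG}
\emph{Converse.} Fix a small $\eta>0$, and put $T_1=(1-\eta)T$, $T_2=(1-2\eta)T$, and $K_0=e^{(1-\eta/2)T}$. By \eqref{mse}, it suffices to bound $\E_0\int q_{\hat\theta}\Lambda_\alpha$ from below, uniformly over $|\alpha|=1$. At an arbitrarily small cost, we round $\hat\theta$ to a fixed finite set and replace $p$ by a bounded truncation. Write $\tilde q_\vartheta\le q_\vartheta$ for the resulting bounded weights.

For $t\le T_1$ and a standard real Gaussian $\xi$, define
\[
h(x,t)=\E\min\big\{\exp\big(x+\sqrt{2(T_1-t)}\,\xi-(T_1-t)\big),K_0\big\}\le\min\{e^x,K_0\}.
\]
A change of measure gives $1\ge h_0\triangleq h(0,0)\ge\Pr(T_1+\sqrt{2T_1}\xi\le\log K_0)\to1$.

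Evaluate $h$ at the running values of $(\log\Lambda_\alpha(u),\gamma(u))$, and stop just before $\gamma(u)$ exceeds $T_1$. This is a stopping time, because each probe is determined by the past. The result is a $\Pz$-martingale. Write its final value as $h_0+Z(u)$. Then $\E_0Z(u)^2\le K_0$, and
\begin{equation}\label{hz}
\Lambda_\alpha(u)\ge h_0+Z(u)\qquad\text{whenever }\gamma(u)\le T_1 .
\end{equation}
Given the past, the $l$-th martingale increment is a function of $\bm b^H(u)\bm y_l$ alone. Gebelein's inequality for each increment, followed by the Cauchy--Schwarz inequality, gives $|\E_0Z(u)Z(u')|\le K_0|\rho_M(u-u')|$. By \eqref{steer}, for any interval $J$ and any deterministic bounded $f$,
\begin{equation}\label{dec}
\E_0\Big(\int_JfZ\,du\Big)^2\le\|f\|_\infty^2K_0|J|\,\frac{1+(\log(M|J|))^+}{M}.
\end{equation}

In case (i), condition on $\omega$, so that $\gamma$ is deterministic. For each possible $\vartheta$, apply \eqref{dec} with $J=\T$ and $f=\tilde q_\vartheta\bm1\{\gamma<T_2\}$. The right side is $O(Te^{-\eta T/2})$, so \eqref{hz} gives
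\begin{equation}\label{steplb}
\E_0\int\tilde q_{\hat\theta}\Lambda_\alpha\,du\ge\E_0\int\tilde q_{\hat\theta}\,\bm1\{\gamma<T_2\}\,du-o(1).
\end{equation}

In case (ii), split $\T$ into $B=\lceil NT\rceil$ equal intervals $J_i$. For each $\vartheta$, \eqref{dec} gives $\sum_i\E_0|\int_{J_i}\tilde q_\vartheta Z|=O(Te^{-\eta T/4})$. We may therefore use \eqref{hz}, with total error $o(1)$, on all intervals where $\gamma\le T_1$ throughout.

If any other interval contains a point with $\gamma<T_2$, then $\sqrt\gamma$ varies on it by at least $\eta\sqrt T/2$. As in the proof of Lemma~\ref{le3}, the squared variations sum to at most $\pi^2N^2P/B$. Such intervals thus have total length at most $4\pi^2N^2P/(\eta^2TB^2)=o(1)$ for every realization. So \eqref{steplb} holds again.

For each array, compactness shows that $\bm W\in\cW(R',P)$ implies $I(\bm W/(1-2\eta))\ge R$ once $R'$ is close enough to $R$. Since $P=O(T)$, we have $P/(1-2\eta)\le P+\epsilon T$ for small $\eta$. By Lemma~\ref{le1}(a), $\hat{\bm W}/(1-2\eta)$ therefore lies in $\cW(R,P+\epsilon T)$ with $\Pz$-probability tending to one as $L\to\infty$. Its beampattern is below $T$ exactly where $\gamma<T_2$. Hence \eqref{steplb} proves the first inequality.

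\emph{Achievability.} Let $(\vartheta,\bm W)$ be within $o(1)$ of optimal in (P3). Choose constants $\eta$ and $\delta$ with $\eta P\le\epsilon T/2$ and $(1-2\delta)^2(1+\eta)\ge1+\eta/2$. Send the message with sample covariance $\bm V=(1+\eta)\bm W+8\bm I/N$, and flag the cells with $|z_k|\ge\kappa$, where $\kappa^2=(1+\eta/4)T$. Take $G=\lceil TN_*\rceil$ in case (i) and $G=\lceil2\pi M/\delta\rceil$ in case (ii).

By Lemma~\ref{le3}(a), the rough cells have total length $O(N^2T/G^2)=o(1)$. Outside them, Lemma~\ref{le3}(b) shows that a target with $\gamma_{\bm W}(u)\ge T$ has its cell flagged with probability tending to one, uniformly in $u$. The expected number of flagged cells that are not near is at most $Ge^{-(\kappa-1)^2}$. Also, $\gamma_{\bm V}(u)/T$ is bounded in probability.

In case (i), $\log G=(1+o(1))T$. So, with probability tending to one, every flagged cell is near, and near cells are within $o(1)$ of $u$. Report the angle of any flagged cell, or $\vartheta$ if there is none. This scheme is open-loop and has MSE at most $\Psi_T(R,P)+o(1)$.

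In case (ii), $Ge^{-(\kappa-1)^2}=o(N)$, and the number of near cells is $O(\sqrt T)$ in probability. Apply Lemma~\ref{le2} with $a_0=1$, $g_k=\bar g$, and $x=\epsilon T/4$. Here $G/N_*$ is bounded and $\sigma=O((T+\log N)/N)=o(T)$. So confirmation uses energy at most $\epsilon T/4+o(T)$ with probability tending to one. Now \eqref{ach} bounds the MSE by $\Psi_T(R,P)+2\pi^2e^{-\bar g}+o(1)$. Letting $\bar g\to\infty$ slowly completes the proof.

\begin{thebibliography}{99}
\bibitem{Liu} F.~Liu, Y.-F. Liu, A.~Li, C.~Masouros, and Y.~C. Eldar, ``Cram\'er-Rao bound optimization for joint radar-communication beamforming,'' \emph{IEEE Trans. Signal Process.}, vol.~70, pp. 240--253, 2022.
\bibitem{Hua} H.~Hua, T.~X. Han, and J.~Xu, ``MIMO integrated sensing and communication: CRB-rate tradeoff,'' arXiv:2209.12721.
\bibitem{Xiong} Y.~Xiong, F.~Liu, Y.~Cui, W.~Yuan, T.~X. Han, and G.~Caire, ``On the fundamental tradeoff of integrated sensing and communications under Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~9, 2023.
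\bibitem{XZ} C.~Xu and S.~Zhang, ``MIMO integrated sensing and communication exploiting prior information,'' arXiv:2312.13048.
\bibitem{Yao} J.~Yao and S.~Zhang, ``Optimal transmit signal design for multi-target MIMO sensing exploiting prior information,'' arXiv:2406.15047.
\bibitem{Attiah} K.~M. Attiah and W.~Yu, ``Uplink-downlink duality for beamforming in integrated sensing and communications,'' arXiv:2509.13661.
\bibitem{Huleihel} W.~Huleihel, J.~Tabrikian, and R.~Shavit, ``Optimal adaptive waveform design for cognitive MIMO radar,'' \emph{IEEE Trans. Signal Process.}, vol.~61, no.~20, pp. 5075--5089, 2013.
\bibitem{Ghaddar} N.~Ghaddar, K.~M. Attiah, and W.~Yu, ``Active MIMO sensing: Optimality conditions and exploration-exploitation tradeoff,'' arXiv:2604.17582.
\bibitem{Chang} M.-C. Chang, S.-Y. Wang, T.~Erdo\u{g}an, and M.~R. Bloch, ``Rate and detection-error exponent tradeoff for joint communication and sensing of fixed channel states,'' arXiv:2210.07963.
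\bibitem{Seo} D.~Seo, ``Integrated communication and Bayesian estimation of fixed channel states,'' arXiv:2501.01632.
\bibitem{Koopman} B.~O. Koopman, ``The theory of search. III. The optimum distribution of searching effort,'' \emph{Oper. Res.}, vol.~5, no.~5, pp. 613--626, 1957.
\bibitem{Posner} E.~C. Posner, ``Optimal search procedures,'' \emph{IEEE Trans. Inf. Theory}, vol.~9, no.~3, pp. 157--160, 1963.
\bibitem{MN1} M.~L. Malloy and R.~D. Nowak, ``Sequential testing for sparse recovery,'' arXiv:1212.1801.
\bibitem{MN2} M.~L. Malloy and R.~D. Nowak, ``Near-optimal adaptive compressed sensing,'' arXiv:1306.6239.
\bibitem{Castro} R.~M. Castro, ``Adaptive sensing performance lower bounds for sparse signal detection and support estimation,'' \emph{Bernoulli}, vol.~20, no.~4, pp. 2217--2246, 2014.
\bibitem{Merhav} N.~Merhav, ``Threshold effects in parameter estimation as phase transitions in statistical mechanics,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011.
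\bibitem{NZ} J.~Niles-Weed and I.~Zadik, ``The all-or-nothing phenomenon in sparse tensor PCA,'' in \emph{Proc. NeurIPS}, 2020.
\bibitem{Talagrand} M.~Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol.~6, pp. 587--600, 1996.
\bibitem{Gebelein} H.~Gebelein, ``Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung,'' \emph{Z. Angew. Math. Mech.}, vol.~21, pp. 364--379, 1941.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp. 2307--2359, 2010.
\end{thebibliography}
\end{document}
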